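# Exact Approximation Rates for Subsampled Pseudo-posteriors in Bayesian Moment-condition Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian exponentially tilted empirical likelihood (ETEL) gives posterior inference from moment conditions alone, but each evaluation uses all $n$ observations. Zhao and Tang (2026a) replace it by an aggregate over mini-batches of size $m$, corrected by a control variate, and bound the total variation error when $m$ grows polynomially in $n$. We determine the exact worst-case order of this error for all $K\log n\le m\le n$, all smoothness indices and every accuracy of the reference point. The upper and lower bounds agree up to constants. Wherever the earlier bound is informative, two of its three terms can be removed. For Lipschitz moments and a root-$n$ reference point the rate is $1/m$, and mini-batches of order $\log n$ are necessary and sufficient. For rougher moments a second, dimension-dependent term appears, caused by rare mini-batches whose pseudo-likelihood is locally flat. With a root-$n$ reference point this term is absent for monotone moments. The upper bounds allow over-identification, sampling without replacement, and moments that are both simulated and discontinuous.

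## 1 Introduction

A moment condition $\mathbb E[g(X,\theta)]=0$ can identify a parameter $\theta\in\mathbb R^d$ without a model for the distribution of $X$. Bayesian ETEL (Schennach, 2005; Chib et al., 2018) turns such a condition into a pseudo-posterior $\pi_n$. Evaluating its density requires a convex program in all $n$ observations. The cost is higher still when $g$ is an expectation that has to be simulated.

Zhao and Tang (2026a) solve the program on a mini-batch of size $m$, after recentering the moments at a reference point $\theta^\dagger$. Averaging over mini-batches gives a subsampled pseudo-posterior $\widetilde\pi$, which a pseudo-marginal algorithm can sample. For $m\ge n^\gamma$ with $\gamma>0$ fixed, their Theorem 2 gives

$$
\mathrm{TV}(\widetilde\pi,\pi_n)=\widetilde O\Big(\frac1{\sqrt n}+\frac{nr^{2\beta}}{m}+\frac{nr^{2\beta_1}}{m^2}\Big). \tag{1}
$$

Here $r\ge n^{-1/2}$ is the accuracy of $\theta^\dagger$, and $\beta$ and $\beta_1$ are the mean-square and pointwise Hölder indices of $g$. Their Theorem 4 is the counterpart for smooth simulated moments.

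The middle term of (1) is the variance of the mini-batch moment estimate on the scale of the posterior. One may ask whether it accounts for the whole error. We show that it does wherever (1) is informative and that it does not in general, and we identify the missing term.

### 1.1 Our Approach and Contributions

Theorem 1 bounds the error by the variance term plus an explicit term $\mathcal J$. Theorem 2 gives a matching lower bound and shows that the restriction $m\gtrsim\log n$ cannot be dropped. The table compares the results for a root-$n$ reference point.

| Moment function | Bound (1), up to logarithms | Exact worst-case rate | Required batch size |
|---|---|---|---|
| $\beta=\beta_1=1$ | $m^{-1}+n^{-1/2}$ | $m^{-1}$ | order $\log n$ |
| $\beta_1=0,\ \beta\le\frac12$ | $n^{1-\beta}/m$ | $n^{1-\beta}/m$ | $m\gg n^{1-\beta}$ |
| $\beta_1=0,\ \beta>\frac12$ | $n^{1-\beta}/m+n/m^2+n^{-1/2}$ | $n^{1-\beta}/m+n^{d/2}/m^{d+2\beta-1}$ | $m\gg n^{d/(2d+4\beta-2)}$ |

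Theorem 3 removes $\mathcal J$ for monotone moments with a root-$n$ reference point, and also sharpens the bound for first-order control variates.

The proofs rest on two observations. First, the full-data and mini-batch criteria are values of the same smooth function of a mean and an empirical law. Comparing them directly avoids the quadratic approximation that produces $n^{-1/2}$ in (1). Second, $\widetilde\pi$ averages unnormalized pseudo-likelihoods. A rare mini-batch therefore contributes its probability multiplied by the volume of the parameters that it fits well. We bound this product at every scale and construct models that attain the bound.

### 1.2 Related Work

The method and the smoothness classes studied here are those of Zhao and Tang (2026a), whose analysis builds on Tang and Yang (2022). Two ideas come from their proofs. The term linear in the mini-batch fluctuation cancels in expectation, and a Pinsker-type inequality controls ETEL far from its maximum. We apply the latter at every parameter value. Bounding posterior integrals through pointwise moments and Fubini's theorem is classical (Ibragimov and Has'minskii, 1981).

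For additive criteria, Quiroz et al. (2019) and Wu et al. (2022) bound the error of subsampled targets, using the augmented-state construction of Andrieu and Roberts (2009). Zhao and Tang (2026b) treat Gibbs posteriors with non-smooth losses and obtain $\widetilde O(n^{1-\beta}/m+n/m^2)$ for $m\ge\sqrt n$. These results do not cover ETEL, which is not additive. Johndrow et al. (2020) and Zhang et al. (2020) prove limits on the efficiency of subsampling Markov chains. Our lower bounds concern the stationary distribution of one specific method.

### 1.3 Notation

We write $|\cdot|$ for the Euclidean norm, $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a_+=a\vee0$. The symbols $\mathbb P^*$ and $\mathbb E^*$ refer to the mini-batch and the latent draws, with the data held fixed. The positive constants $c,C,K$ may change between lines and depend only on the quantities $(d,p,L,\beta,\beta_1)$ introduced below. The notation $\widetilde O$ hides powers of $\log n$.

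### 1.4 Organization

Section 2 defines the two pseudo-posteriors, Section 3 states the results, and Section 4 discusses their scope. Appendix A proves the main results, and Appendix B proves three auxiliary lemmas.

## 2 Full-data and Subsampled Pseudo-posteriors

Let $X_1,\dots,X_n$ be i.i.d., let $\pi$ be a prior density on $\Theta\subset\mathbb R^d$, and let $g(x,\theta)=\mathbb E_Z[h(x,Z,\theta)]\in\mathbb R^p$. Write $\bar g_n(\theta)=n^{-1}\sum_i g(X_i,\theta)$.

Consider vectors $y_1,\dots,y_m\in\mathbb R^p$ with empirical law $Q$ and mean $\bar y$, and let $a\in\mathbb R^p$. Let $(p_j)$ minimize $\sum_jp_j\log(mp_j)$ among probability vectors with $\sum_jp_j(y_j-\bar y+a)=0$. Define

$$
\ell(Q,a)=-\frac1m\sum_{j=1}^m\log(mp_j),
$$

with $\ell=\infty$ if the constraint is infeasible. This is the ETEL criterion of the points after they are translated to have mean $a$. If $Q_n$ is the empirical law of the $g(X_i,\theta)$, the full-data pseudo-posterior is

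$$
\pi_n(\theta)\propto\pi(\theta)w(\theta),\qquad w(\theta)=\exp\{-n\ell(Q_n,\bar g_n(\theta))\}.
$$

Now draw $\widetilde X_1,\dots,\widetilde X_m$ uniformly from the data, with or without replacement, where $m\le n$. Draw $k$ independent copies $Z_1,\dots,Z_k$ of $Z$, and set

$$
\begin{aligned}
y_j&=g(\widetilde X_j,\theta^\dagger)+\frac1k\sum_{l=1}^k\big\{h(\widetilde X_j,Z_l,\theta)-h(\widetilde X_j,Z_l,\theta^\dagger)\big\},\\
a_m&=\bar y-\frac1m\sum_{j=1}^m g(\widetilde X_j,\theta^\dagger)+\bar g_n(\theta^\dagger).
\end{aligned}\tag{2}
$$

With $Q_m$ the empirical law of the $y_j$, the subsampled pseudo-posterior is

$$
\widetilde\pi(\theta)\propto\pi(\theta)\widetilde w(\theta),\qquad \widetilde w=\mathbb E^*\widehat w,\qquad \widehat w=\exp\{-n\ell(Q_m,a_m)\}.
$$

This is the zero-order control-variate construction of Zhao and Tang (2026a) with scaling factor $n$. Put $N=m\wedge k$. The tractable case is $h(x,z,\theta)=g(x,\theta)$, for which we take $N=m$. If either density cannot be normalized, we set $\mathrm{TV}(\widetilde\pi,\pi_n)=1$.

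## 3 Theoretical Results and Their Consequences

Let $\mathcal G(\theta)=\mathbb E[g(X,\theta)]$, let $\theta^*$ be its zero, and put $f_\theta(x,z)=h(x,z,\theta)-h(x,z,\theta^*)$. Fix a constant $L\ge2$ and let $U=\{\theta:|\theta-\theta^*|\le1/L\}$.

**Assumption 1** (Population moment map and prior).

1. $U\subset\Theta\subset\{|\theta-\theta^*|\le L\}$, and $1/L\le\pi\le L$ on $U$.
2. $|\theta-\theta^*|/L\le|\mathcal G(\theta)|\le L|\theta-\theta^*|$ on $\Theta$, and $|\mathcal G(\theta)-\mathcal G(\theta')|\ge|\theta-\theta'|/L$ on $U$.
3. $\mathrm{Cov}(g(X,\theta^*))\succeq I_p/L$.

**Assumption 2** (Moment function). The function $h$ is measurable and $|h|\le L$. There are $\beta\in(0,1]$ and $\beta_1\in[0,\beta]$ such that, for all $\theta\in\Theta$,

$$
\mathbb E|f_\theta(X,Z)|^2\le L^2|\theta-\theta^*|^{2\beta},\qquad \sup_{x,z}|f_\theta(x,z)|\le L|\theta-\theta^*|^{\beta_1}.
$$

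Both assumptions follow from the hypotheses of either Theorem 2 or Theorem 4 of Zhao and Tang (2026a). We do not need derivatives of $\mathcal G$ or $h$, or Lipschitz conditions on the prior and on $\mathbb E[gg^\top]$.

For $r\ge n^{-1/2}$, call $\theta^\dagger\in\Theta$ *$r$-accurate* if

$$
|\theta^\dagger-\theta^*|\le r,\qquad \frac1n\sum_{i=1}^n\mathbb E_Z|f_{\theta^\dagger}(X_i,Z)|^2\le L^2r^{2\beta}. \tag{3}
$$

**Remark 1.** The second condition in (3) follows from the first when $\beta_1=\beta$. If $\theta^\dagger$ is independent of the data, it follows from Markov's inequality after $r$ is multiplied by a constant depending on the confidence level. For a general data-dependent $\theta^\dagger$ in the tractable case, one can use Lemma 4 of Zhao and Tang (2026a). Under their covering-number assumption, it bounds the empirical mean in (3) by a multiple of $r^{2\beta}+r^{2\beta_1}(\log n)/n+(\log n)^2/n^2$, uniformly over $|\theta^\dagger-\theta^*|\le r$, with probability $1-n^{-3}$. This bound is $O(r^{2\beta})$, provided $r^2\ge(\log n)/n$ in the single case $(\beta,\beta_1)=(1,0)$. No covering condition is used in our upper bounds themselves.

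### 3.1 Analysis of the Zero-order Control Variate

Define

$$
R=\sqrt n\,r,\qquad v=\frac{n^{1-\beta}}N,\qquad b=\frac{n^{(1-\beta_1)/2}}N,\qquad \varepsilon=vR^{2\beta}=\frac{nr^{2\beta}}N .
$$

Note that $\varepsilon\ge v\ge1/N\ge1/n$. The second term of the rate is

$$
\mathcal J=\sup_{(S,\rho)\in\mathcal D}q(S,\rho)\,\rho^d,\qquad
q(S,\rho)=v\min\Big\{\frac{(R\vee S)^{2\beta}}{S^2},\ \frac{S^{d+2\beta}}{\rho^{d+2}}\Big\},
$$

where $\sup\emptyset=0$ and

$$
\mathcal D=\big\{(S,\rho):\ 1\le\rho\le S\le b(R\vee S)^{\beta_1},\ \ \rho\le bS^{\beta_1}\big\}.
$$

These quantities describe the effect of one influential observation. It can move the mini-batch pseudo-posterior by $S$ posterior standard deviations and flatten it over a ball of radius $\rho$. The pointwise smoothness condition confines $(S,\rho)$ to $\mathcal D$, and the mean-square conditions limit the probability of such a mini-batch to order $q(S,\rho)$. If $bR^{\beta_1}<1$, then $\mathcal D$ is empty and $\mathcal J=0$.

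**Theorem 1** (Upper bound). Suppose Assumptions 1 and 2 hold, $2\le m\le n$ and $r\ge n^{-1/2}$.

1. For every $\delta\in(0,1)$, with probability at least $1-\delta$, all $r$-accurate reference points satisfy
$$
\mathrm{TV}(\widetilde\pi,\pi_n)\le K\delta^{-K}\big(\varepsilon+\mathcal J+n^{d/2}e^{-cN}\big).
$$
The last term can be omitted when $N\ge K\log n$.

2. If $bR^{\beta_1}\le(\log n)^{-2}$, then with probability at least $1-n^{-3}$, all $r$-accurate reference points satisfy
$$
\mathrm{TV}(\widetilde\pi,\pi_n)\le K(\log n)^3\,\varepsilon .
$$

**Remark 2.** Zhao and Tang (2026a) measure the reference point by its distance $C_{m,n}$ from the mean of $\pi_n$. The proof of part 2 places that mean within $C\sqrt{(\log n)/n}$ of $\theta^*$, so one can take $r\asymp C_{m,n}+\sqrt{(\log n)/n}$. The last term of (1) equals $(bR^{\beta_1})^2$, so (1) is vacuous up to logarithms when the hypothesis of part 2 fails. Part 2 therefore implies their Theorems 2 and 4 for $m\le n$, and deletes the first and third terms of (1) wherever that bound is informative.

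**Theorem 2** (Lower bound). Fix $d$, $\beta$ and $\beta_1$, and consider tractable models with $p=d$ and sampling with replacement. There are constants $L,c,m_0$ for which the following hold.

1. For all $m_0\le m\le n$ and $n^{-1/2}\le r\le1$, there are a model satisfying Assumptions 1 and 2 and a nonrandom $\theta^\dagger$ such that, with probability at least $c$, the point $\theta^\dagger$ is $r$-accurate and
$$
\mathrm{TV}(\widetilde\pi,\pi_n)\ge c\min\{1,\ \varepsilon+\mathcal J\}.
$$

2. There is a fixed model satisfying Assumptions 1 and 2, with $g$ affine in $\theta$, such that $\mathrm{TV}(\widetilde\pi,\pi_n)\to1$ in probability when $\theta^\dagger=\theta^*$ and $m_0\le m\le(d/4)\log n$.

These models also satisfy Assumptions 1–3 of Zhao and Tang (2026a), with constants independent of $(n,m,r)$.

Thus $\min\{1,\varepsilon+\mathcal J\}$ is the exact worst-case rate in probability for $K\log n\le m\le n$. It has a closed form for root-$n$ reference points.

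**Corollary 1** (Critical batch size). Let $r$ be a fixed multiple of $n^{-1/2}$, and let $K\log n\le m\le n$ in the tractable case.

1. If $2\beta\le1+\beta_1$, the worst-case rate is $1\wedge(n^{1-\beta}/m)$.
2. If $2\beta>1+\beta_1$, the worst-case rate is
$$
1\wedge\Big(\frac{n^{1-\beta}}m+\frac{n^{d/2}}{m^{\,1+(d+2\beta-2)/(1-\beta_1)}}\Big).
$$
It tends to zero if and only if $m/n^{\gamma_*}\to\infty$, where
$$
\gamma_*=\frac{1-\beta_1}{2}\cdot\frac{d}{d+2\beta-1-\beta_1}.
$$

**Remark 3.** In the second case, $\gamma_*$ is strictly smaller than the exponent $(1-\beta_1)/2$ required by (1). It is strictly larger than the exponent $1-\beta$ suggested by the variance. For $d=1$, $\beta=1$ and $\beta_1=0$, the rate is $1/m+\sqrt n/m^2$ and the critical batch size is $n^{1/4}$.

### 3.2 Analysis of Monotone Moments and First-order Control Variates

Flattening requires one observation to cancel the slope supplied by all the others. Monotone moments, such as subgradients of convex losses, exclude this. We also consider the first-order construction. It replaces $h(\cdot,\cdot,\theta^\dagger)$ and $g(\cdot,\theta^\dagger)$ throughout (2), including inside $\bar g_n$, by their first-order Taylor polynomials at $\theta^\dagger$ evaluated at $\theta$.

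**Theorem 3** (Two improvements under additional structure). Suppose Assumptions 1 and 2 hold.

1. Let $g$ be tractable with $p=d$. Suppose that $(\theta-\theta')^\top\{g(x,\theta)-g(x,\theta')\}\ge0$ for all $x,\theta,\theta'$, and that $(\theta-\theta^*)^\top\mathcal G(\theta)\ge|\theta-\theta^*|^2/L$ on $U$. Then Theorem 1(1) holds with $\varepsilon+\mathcal J$ replaced by $R^d\varepsilon$.
2. Suppose that the Jacobian of $h$ in $\theta$ is bounded by $L$, and that its first-order Taylor remainder between any $\theta,\theta'$ is at most $L|\theta-\theta'|^2$. Then Theorem 1(1) holds for the first-order construction with $\varepsilon+\mathcal J$ replaced by $(1+nr^4)/N$.

**Remark 4.** Consider weighted Huber regression, $g=-W\psi_H(Y-W^\top\theta)/(1+|W|)$, where $\psi_H$ is Huber's score and the covariates $W$ and the errors are independent Gaussians. Here $\beta=1$, while $\beta_1=0$ because $W$ is unbounded. Bound (1) requires $m\gg\sqrt n$. With a root-$n$ reference point, part 1 gives an error of $O_P(1/m)$ as soon as $m\ge K\log n$. Part 2 gives, in probability, the bound of Theorem 5 of Zhao and Tang (2026a) without its $n^{-1/2}$ term, its logarithms or its polynomial growth condition.

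## 4 Discussion

The worst-case error of subsampled Bayesian ETEL has two sources: the variance of the corrected moment estimate, and the volume captured by rare mini-batches. The second source also explains why the batch size must grow at least logarithmically, even for affine moments.

The lower bounds are worst-case statements, and the model attaining $\mathcal J$ depends on $(n,m,r)$. Particular models can do better, as Theorem 3 shows. We have not proved lower bounds for sampling without replacement, for $k<m$ or for first-order control variates. We also do not determine the best constant in the $\log n$ threshold. Misspecified moments, growing dimension and the mixing time of the sampler lie outside this analysis.

# Appendix

**Notation.** Put $t=\sqrt n(\theta-\theta^*)$, $\langle t\rangle=1\vee|t|$ and $u=u(\theta)=\sqrt n\,\bar g_n(\theta)$. Define

$$
\zeta(\theta)=\sqrt n\Big\{\frac1{mk}\sum_{j,l}f_\theta(\widetilde X_j,Z_l)-\frac1n\sum_i\mathbb E_Zf_\theta(X_i,Z)\Big\},\qquad
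V=V(\theta)=\frac1N\sum_{i=1}^n\mathbb E_Z|f_\theta(X_i,Z)|^2 .
$$

With $\zeta^\dagger=\zeta(\theta^\dagger)$ and $\xi=\zeta(\theta)-\zeta^\dagger$, equation (2) gives $\sqrt n\,a_m=u+\xi$.

Write $I[\varphi]=n^{d/2}\int_\Theta\pi\varphi\,d\theta$, and write $I_0[\varphi]$ for the same integral over $\{|t|\le1\}$. We say that a quantity is *dominated at rate $x$* if, for all $r$-accurate $\theta^\dagger$ simultaneously, it is at most one nonnegative function of the data whose expectation is at most $Cx$.

## A Proof of the Main Results

### A.1 Auxiliary Lemmas

Let $\phi(y)=(y^{\otimes l}/\sqrt{l!})_{l\ge0}$, an element of the Hilbert space $\bigoplus_{l\ge0}(\mathbb R^p)^{\otimes l}$. The map $\phi$ is smooth, its derivatives are bounded on bounded sets, and $\langle\phi(y),\phi(\lambda)\rangle=e^{\lambda^\top y}$. Put $\mu_Q=\int\phi\,dQ$.

Let $\mathcal M$ be the set of $\mu_Q$ with $Q$ supported in $\{|y|\le B\}$ and $\mathrm{Cov}(Q)\succeq\kappa I_p$. This set is convex, because covariance is concave in $Q$.

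**Lemma 1** (ETEL criterion). If $Q$ is supported in $\{|y|\le B\}$, then $\ell(Q,a)\ge|a|^2/(2B^2)$ for every $a$. Moreover, there are $a_0>0$ and a smooth function $\psi$ on $\mathcal M\times\{|a|\le a_0\}$, with $\psi(\mu_Q,a)=\ell(Q,a)$ for empirical $Q$, such that

$$
\psi\ge\frac{|a|^2}{2B^2},\qquad \nabla_a^2\psi(\mu_Q,0)=\mathrm{Cov}(Q)^{-1},\qquad \|\partial_\mu^i\partial_a^j\psi\|\le C|a|^{(2-j)_+}\quad(i+j\le3).
$$

The constants $a_0$ and $C$ depend only on $(p,B,\kappa)$.

Unless stated otherwise, take $B=3L$ and $\kappa=1/(4L)$. Lemma 1 shows that

$$
w\le e^{-c|u|^2},\qquad \widehat w\le e^{-c|u+\xi|^2} \tag{4}
$$

for every dataset and mini-batch. It also shows that, on its domain, $F(\mu,u)=\exp\{-n\psi(\mu,u/\sqrt n)\}$ satisfies

$$
e^{-C|u|^2}\le F\le e^{-c|u|^2},\qquad \|D^lF\|\le C\langle u\rangle^{2l}F\quad(l\le3). \tag{5}
$$

Say that a random vector has *type $(\nu,\tau)$* if each coordinate has moment generating function at most $\exp\{\nu(e^{|\lambda|\tau}-1-|\lambda|\tau)/\tau^2\}$. Each coordinate then has mean zero and variance at most $\nu$. The property is preserved when $\nu$ or $\tau$ increases.

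**Lemma 2** (Mini-batch fluctuations).

(a) If $\zeta$ has type $(\nu,\tau)$, then

$$
\mathbb P(|\zeta|\ge x)\le\frac{C\nu}{x^2}\exp\Big\{-c\Big(\frac{x^2}\nu\wedge\frac x\tau\Big)\Big\}\qquad(x>0), \tag{6}
$$

$$
\mathbb P(|\zeta|\ge x)\le2p\Big(\frac{epj\nu}{x^2}\Big)^j\qquad(j>0,\ x\ge\sqrt p\,j\tau). \tag{7}
$$

(b) Given the data, $\zeta(\theta)$ has type $(V,2Lb\langle t\rangle^{\beta_1})$. Hence, for $r$-accurate $\theta^\dagger$, the vector $\zeta^\dagger$ has type $(L^2\varepsilon,2LbR^{\beta_1})$, and $\mathbb E^*|\xi|^2\le C(V+\varepsilon)$.

(c) The difference $\chi=\mu_{Q_m}-\mu_{Q_n}$ satisfies $\|\mathbb E^*\chi\|\le C/N$ and $\mathbb E^*\|\chi\|^j\le(Cj/N)^{j/2}$ for $j\ge2$.

By Assumptions 1 and 2, there is a ball $U_1\subset U$ of radius $c$ about $\theta^*$ on which $\mathrm{Cov}(g(X,\theta))\succeq3\kappa I_p$ and $|\mathcal G|\le a_0/2$. Call $\theta$ *regular* if $\mathrm{Cov}(Q_n)\succeq2\kappa I_p$ and $|u|+1\le a_0\sqrt n$.

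**Lemma 3** (Pointwise bounds for the full sample). Statements (a)–(c) hold for each fixed $\theta$.

(a) $\mathbb P(|u-\sqrt n\,\mathcal G(\theta)|\ge x)\le Ce^{-cx^2}$. Consequently $\mathbb Ee^{-c|u|^2}\le Ce^{-c'|t|^2}$ for some $c'>0$.

(b) $\mathbb EV^2\le Cv^2\langle t\rangle^{4\beta}$, and $\mathbb P(V>Cvx^{2\beta})\le e^{-x^2}$ for $\langle t\rangle\le x\le L\sqrt n$.

(c) If $\theta\in U_1$, then $\theta$ is regular with probability at least $1-Ce^{-cn}$.

(d) For $A\ge1$, we have $I_0[w]\ge ce^{-CA^2}$ with probability at least $1-Ce^{-cA^2}-Ce^{-cn}$.

### A.2 Proof of Theorem 1

We may assume $\varepsilon\le1$. Decompose

$$
\widetilde w=w+\Gamma+T,\qquad T=\mathbb E^*[\widehat w\,\mathbf 1\{|\xi|>1\}].
$$

Normalizing the two densities gives

$$
\mathrm{TV}(\widetilde\pi,\pi_n)\le\frac{I[|\widetilde w-w|]}{I[w]}\le\frac{I[|\Gamma|]+I[T]}{I[w]}. \tag{8}
$$

**Step 1. Small fluctuations.** We show that $I[|\Gamma|]$ is dominated at rate $\varepsilon$.

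By (4), we always have $|\Gamma|\le Ce^{-c|u|^2}$. Suppose now that $\theta$ is regular, and put $\Delta=(\chi,\xi)$. If $\|\Delta\|$ is below a small constant, the segment from $(\mu_{Q_n},u)$ to $(\mu_{Q_m},u+\xi)$ lies in the domain of $F$. Taylor's theorem and (5) then give

$$
\big|\widehat w\,\mathbf 1\{|\xi|\le1\}-w-DF(\mu_{Q_n},u)\Delta\big|\le Ce^{-c|u|^2}\|\Delta\|^2. \tag{9}
$$

For larger $\|\Delta\|$, each of the three terms on the left satisfies this bound separately, by (4) and (5). So (9) holds for every mini-batch.

Take $\mathbb E^*$ in (9). Since $\mathbb E^*\xi=0$, Lemma 2 yields, for every $\theta$,

$$
|\Gamma|\le Ce^{-c|u|^2}\big(V+\varepsilon+\mathbf 1\{\theta\text{ is not regular}\}\big).
$$

The right side does not involve $\theta^\dagger$. By Lemma 3 and Cauchy–Schwarz, its expectation is at most $C\varepsilon e^{-c|t|^2}+Ce^{-cn}$ on $U_1$, and at most $Ce^{-cn}$ off $U_1$. Integration proves the claim, because $n^{d/2}e^{-cn}\le C\varepsilon$.

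**Step 2. Large fluctuations.** Fix $A\ge1$. We show that $I[T]\,\mathbf 1\{|u(\theta^*)|\le A\}$ is dominated at rate

$$
A^{d+2}\varepsilon+\mathcal J+n^{d/2}e^{-cN}.
$$

Off $U_1$ we have $|\mathcal G|\ge c$, and both $\zeta(\theta)$ and $\zeta^\dagger$ have type $(Cn/N,C\sqrt n/N)$. By (4), (6) and Lemma 3(a), this region is dominated at rate $n^{d/2}e^{-cN}$. From now on, let $\theta\in U_1$.

Write

$$
u+\xi=\sqrt n\,\mathcal G(\theta)+u(\theta^*)+\eta(\theta)-\zeta^\dagger,\qquad \eta(\theta)=\eta_0(\theta)+\zeta(\theta),
$$

where $\eta_0=u-u(\theta^*)-\sqrt n\,\mathcal G$. Here $\eta$ does not depend on $\theta^\dagger$, and $\zeta^\dagger$ does not depend on $\theta$.

Consider a shell $S/2<|t|\le S$, with $S\geq 2$ a power of two. Since $N\le n$, the centered i.i.d. sum $\eta_0$ has type $(CvS^{2\beta},CbS^{\beta_1})$. Given the data, $\zeta(\theta)$ has the same type on the event $V\le CvS^{2\beta}$. On the complement we use Chebyshev's inequality and Lemma 3(b), which gives

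$$
\mathbb E\big[V\,\mathbf 1\{V>CvS^{2\beta}\}\big]\le Cve^{-S^2/4}.
$$

Thus, under the joint law of data and mini-batch and at levels $x\ge1$, the vector $\eta$ obeys (6) and (7) for the type $(CvS^{2\beta},CbS^{\beta_1})$, up to a constant factor and an additive error $Cve^{-S^2/4}$. These errors contribute $Cv$ in total, and we omit them below.

Fix an integer $J$ with $2\beta(1-\beta_1)J>d$, or take $J=d$ if $\beta_1=1$. Choose $K_1\ge1$ so that (7) with $j=J$ applies to $\eta$ at levels $x\ge K_1bS^{\beta_1}$, and to $\zeta^\dagger$ at levels $x\ge K_1bR^{\beta_1}$. Put $\sigma=1/(8L)$, and let $S_0$ be the least power of two exceeding $(A+K_1)/\sigma$. Since

$$
T\le\mathbb P^*(|\xi|>1)\le C(V+\varepsilon), \tag{10}
$$

the region $|t|\le S_0$ is dominated at rate $A^{d+2}\varepsilon$.

For each shell with $S>S_0$ we shall choose a nonrandom $\rho_S\in[1,\sigma S]$. Split the expectation defining $T$ into three events.

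- If $|\eta|\le\rho_S$ and $|\zeta^\dagger|\le\sigma S$, then $|u+\xi|\ge\sigma S$. By (4) and (10), this event contributes at most $Ce^{-cS^2}(V+\varepsilon)$ to $T$. The sum over all shells is dominated at rate $\varepsilon$.
- If $|\eta|\le\rho_S$ and $|\zeta^\dagger|>\sigma S$, then $\widehat w\le\exp\{-c(|\sqrt n\,\mathcal G(\theta)-y|-\rho_S)_+^2\}$, where $y=\zeta^\dagger-u(\theta^*)$. By Assumption 1, the set $\{t:|\sqrt n\,\mathcal G(\theta)-y|\le x\}$ has diameter at most $2Lx$. The bound therefore integrates over $t$ to at most $C\rho_S^d$, whatever the value of $y$.
- If $|\eta|>\rho_S$, we use $\widehat w\le1$.

It remains to prove that

$$
\sum_{S>S_0}\Big\{\rho_S^d\,\mathbb P^*(|\zeta^\dagger|>\sigma S)+S^d\sup_{S/2<|t|\le S}\mathbb P(|\eta|>\rho_S)\Big\}\le C\big(\varepsilon+\mathcal J+n^{d/2}e^{-cN}\big), \tag{11}
$$

where only shells with $S\le\sqrt n$ occur. We consider three ranges of $S$.

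*Range 1: $S\ge R$.* Take $\rho_S=\sigma S$. By (6), the summand is at most

$$
CvS^{d+2\beta-2}\big\{\exp(-cS^{2-2\beta}/v)+\exp(-cS^{1-\beta_1}/b)\big\}.
$$

The terms with the first exponential sum to at most $Cv$ if $\beta<1$, and to at most $Cn^{d/2}e^{-cN}$ if $\beta=1$. The terms with the second sum to at most $Cn^{d/2}e^{-cN}$ if $\beta_1=1$.

For $\beta_1<1$, put $H=b^{1/(1-\beta_1)}$. The second exponential is then $\exp\{-c(S/H)^{1-\beta_1}\}$. If $H\le1$, the sum is at most $Cv$. If $H>1$, then $b>1\ge v$, which forces $\beta>1/2$. Hence $d+2\beta-2>0$, and the sum is at most $CvH^{d+2\beta-2}=Cq(H,H)H^d$. This is at most $C\mathcal J$, because $(H,H)\in\mathcal D$.

*Range 2: $S<R$ and $\sigma S\ge K_1bR^{\beta_1}$.* Take $\rho_S=\sigma S$. By (7), the summand is at most $CS^d(\varepsilon/S^2)^J$. Since $2J>d$, these terms sum to at most $C\varepsilon$.

*Range 3: $S<R$ and $\sigma S<K_1bR^{\beta_1}$.* If $\beta_1=1$, this range is empty, since $bR\le\varepsilon\le1$ and $\sigma S>K_1$. Let $\beta_1<1$, and define

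$$
\rho'=S(S/R)^{2\beta/(d+2)},\qquad \rho''=bS^{\beta_1},\qquad \bar\rho=\rho'\wedge\rho''.
$$

The two entries of the minimum in $q(S,\rho)$ agree at $\rho=\rho'$, and the first is smaller for $\rho<\rho'$. We claim that

$$
\varepsilon(1\vee\bar\rho)^dS^{-2}\le C(\varepsilon+\mathcal J). \tag{12}
$$

Put $\lambda=\sigma/K_1$. If $\lambda^2\bar\rho<1$, the claim is immediate. Otherwise $(\lambda S,\lambda^2\bar\rho)\in\mathcal D$ and $q(\lambda S,\lambda^2\bar\rho)=\varepsilon/(\lambda S)^2$, which proves (12).

Now choose $\rho_S=1\vee\min\{\sigma\rho',K_1(1\vee\rho'')\}$, so that $\rho_S\le C(1\vee\bar\rho)$. Summation over powers of two gives

$$
\sum_SS^2\,\mathbb P^*(|\zeta^\dagger|>\sigma S)\le C\,\mathbb E^*|\zeta^\dagger|^2\le C\varepsilon .
$$

Together with (12), this bounds the first terms in (11).

For the second terms, suppose first that $\sigma\rho'\le K_1(1\vee\rho'')$. Then $\rho_S\ge\sigma\rho'$ and $\rho'\le C(1\vee\bar\rho)$. By (6), the term is at most

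$$
CvS^{d+2\beta}(\rho')^{-2}=C\varepsilon(\rho')^dS^{-2}.
$$

This expression is proportional to $S^{d-2+2\beta d/(d+2)}$. The exponent is negative for $d=1$ and positive for $d\ge2$. The sum is therefore at most a constant times its largest term, which (12) controls.

In the remaining case, $\rho_S=K_1(1\vee\rho'')\ge1\vee b$. Since $S\le CbR^{\beta_1}$ and $S<R$,

$$
\frac{vS^{2\beta}}{\rho_S^2}\le\varepsilon\Big(\frac S{R\rho_S}\Big)^{2\beta}\le C\varepsilon R^{-2\beta(1-\beta_1)}\le C\varepsilon S^{-2\beta(1-\beta_1)} .
$$

By (7), the term is at most $C\varepsilon S^{d-2\beta(1-\beta_1)J}$, and these terms sum to at most $C\varepsilon$. This proves (11).

**Step 3. Proof of part 1.** If $n\le C\log(2/\delta)$, the claim is trivial for large $K$, since $\varepsilon\ge1/n$. Otherwise take $A^2=C\log(2/\delta)$. By Lemma 3, with probability at least $1-\delta/2$ we have $|u(\theta^*)|\le A$ and $I[w]\ge c\delta^C$. Apply Markov's inequality to the dominating variables of Steps 1 and 2, and substitute in (8).

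**Step 4. Proof of part 2.** Put $\Lambda=\log n$. We may assume that $n$ is large and $\varepsilon\le\Lambda^{-3}$, so that $N\ge\Lambda^3$. By Lemma 3(d), there is a constant $K_0$ such that $\int\pi w\ge n^{-K_0}$ with probability at least $1-n^{-3}/2$. Put $\vartheta=n^{-K_0-2}$ and $x=|t|\vee C_1\sqrt\Lambda$.

Call $\theta$ *typical* if $|u-\sqrt n\,\mathcal G|\le C_1\sqrt\Lambda$, if $V\le Cvx^{2\beta}$, and if $\theta$ is either regular or outside $U_1$. For large $C_1$, Lemma 3 shows that each $\theta$ fails to be typical with probability at most $\vartheta n^{-3}/2$. By Fubini's theorem and Markov's inequality, the non-typical points have prior mass at most $\vartheta$ with probability at least $1-n^{-3}/2$. On those points we use $|\widetilde w-w|\le1$.

For typical $\theta$, both $\zeta(\theta)$ and $\zeta^\dagger$ have type $(C\varepsilon x^2,Cx/\Lambda^2)$. By (6) and Lemma 2(c), with $\mathbb P^*$-probability at least $1-\vartheta$,

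$$
|\xi|\le Cx/\Lambda,\qquad \|\chi\|\le C/\Lambda. \tag{13}
$$

If $|t|\ge C_2\sqrt\Lambda$ with $C_2$ large, then $|u|$ and $|u+\xi|$ are both at least $|t|/(2L)$ on (13). Hence $w+\widetilde w\le3\vartheta$ by (4). In particular $\pi_n(|t|\ge C_2\sqrt\Lambda)\le4n^{-2}$, as used in Remark 2.

If $|t|<C_2\sqrt\Lambda$, then $\theta$ is regular and $|u|\le C\sqrt\Lambda$. On (13), Lemma 1 shows that $\log F$ changes by at most $C(\Lambda\|\chi\|+\sqrt\Lambda|\xi|)\le C$ along the segment of Step 1. Therefore (5) gives

$$
|\widehat w-w-DF\,\Delta|\le C\Lambda^2w\|\Delta\|^2 .
$$

Off (13), the left side is at most $C\sqrt n$. Since $\mathbb E^*\|\Delta\|^2\le C\Lambda\varepsilon$ and $\|\mathbb E^*\Delta\|\le C/N$, we obtain $|\widetilde w-w|\le C\Lambda^3\varepsilon w+C\sqrt n\,\vartheta$.

Now (8) gives $\mathrm{TV}\le C\Lambda^3\varepsilon+Cn^{-3/2}\le C\Lambda^3\varepsilon$. ∎

### A.3 Proof of Theorem 2

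In each construction, $\Theta$ is the closed unit ball, $\pi$ is uniform, $\theta^*=0$ and $\mathcal G(\theta)=-\theta$. The vectors $Y$ and $Y'$ are independent and uniform on $\{-1,1\}^d$, and $\bar Y$ is the full-sample mean of $Y$. Assumption 1 is then immediate. We take $m_0$, and hence $n$, sufficiently large.

**Step 1. The variance term.** Let $X=(Y,Y')$ and $\theta^\dagger=(r,0,\dots,0)$, and define

$$
g(X,\theta)=Y\cos\varphi(\theta)+Y'\sin\varphi(\theta)-\theta,\qquad \varphi(\theta)=\alpha(\theta_1)_+^\beta .
$$

Here $\alpha^2=\min\{1/\nu_0,\nu_0/\varepsilon\}$, for a small constant $\nu_0$ chosen below. The function $g$ is uniformly $\beta$-Hölder in $\theta$, and $\mathbb E[gg^\top]=I_d+\theta\theta^\top$. For large $L$, the model therefore satisfies all the assumptions, including the polynomial covering bound, and $\theta^\dagger$ is $r$-accurate.

Put $\nu=\alpha^2\varepsilon$ and require $m_0\ge\nu_0^{-2}$. Then

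$$
\nu\le\nu_0,\qquad m\nu\ge1/\nu_0,\qquad \varphi(\theta^\dagger)^2=\nu m/n\le\nu_0 .
$$

We apply Lemma 1 with $B=\sqrt{2d}+1$ and $\kappa=1/4$, so the constants in the following expansion depend only on $d$.

Consider the event on which $|\sqrt n\,\bar Y|\le1/4$, the empirical covariance of $(Y,Y')$ is within $n^{-1/4}$ of the identity, and $I[w]\le C$. It has probability at least $c$, by the central limit theorem, Hoeffding's inequality and Markov's inequality.

On this event, take $\theta$ with $t_1\le0$ and $|u|\le2$. Then $u=\sqrt n\,\bar Y-t$. The vector $-\xi/\sqrt n$ is the centered mini-batch mean of $Y(\cos\varphi(\theta^\dagger)-1)+Y'\sin\varphi(\theta^\dagger)$. Consequently

$$
\mathrm{Cov}^*(\xi)=\nu\{I_d+O(\nu_0+n^{-1/4})\},\qquad \mathbb E^*|\xi|^3\le C\nu^{3/2}.
$$

The argument for (9), carried one order further and using $\widehat w\le1$, gives

$$
\big|\widehat w-w-DF\,\Delta-\tfrac12D^2F[\Delta,\Delta]\big|\le C\|\Delta\|^3 .
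$$

Here $\mathbb E^*\Delta=0$, so Lemma 2(c) yields

$$
\widetilde w-w=\tfrac12\mathrm{tr}\{\mathrm{Cov}^*(\xi)\nabla_u^2F\}+O\big(m^{-1}+\sqrt{\nu/m}+\nu^{3/2}\big).
$$

By Lemma 1, $w\ge c$ and $\nabla_u^2F=w\{uu^\top-I_d+O(n^{-1/4})\}$. Hence

$$
\frac{\widetilde w}w=1+\frac\nu2\big\{|u|^2-d+O(\sqrt{\nu_0}+n^{-1/4})\big\}.
$$

Choose $\nu_0$ and $m_0$ so that the error inside the braces is at most $1/8$ and $\widetilde w/w\in[3/4,5/4]$.

The sets $\{t_1\le0,\ |u|\le1/2\}$ and $\{t_1\le0,\ 1\le|u|\le2\}$ each have $\pi_n$-mass at least $c$. The values of $\widetilde w/w$ on the second exceed those on the first by at least $\nu/4$. Since $\widetilde\pi/\pi_n$ is a constant multiple of $\widetilde w/w$, it differs from $1$ by at least $c\nu$ throughout one of the two sets. Thus $\mathrm{TV}\ge c\nu\ge c(1\wedge\varepsilon)$.

**Step 2. A model with influential observations.** Let $K_*$ be a large constant. No other constant in Steps 2 and 3 depends on it. By Step 1 we may assume

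$$
\varepsilon\le1/K_*,\qquad \mathcal J\ge K_*\varepsilon .
$$

Choose $(S,\rho)\in\mathcal D$ with $q\rho^d\ge\mathcal J/2$, where $q=q(S,\rho)$. If $S>R$, we may and do take $\rho=S$. Put $s=S/\sqrt n$ and $\varrho=\rho/\sqrt n$. The constraints defining $\mathcal D$ become

$$
ms\le(r\vee s)^{\beta_1},\qquad m\varrho\le s^{\beta_1}.
$$

They imply $n^{-1/2}\le s\le1/m$. Hence $m\le\sqrt n$, and $\varepsilon\le1$ forces $\beta\ge1/2$. The definition of $q$ gives $1/m\le q\le\varepsilon$. It follows that $nq/m\ge1$ and $S^d\ge K_*/2$.

Partition the cube $[-2s,-s]^d$ into $M=\lfloor S/\rho\rfloor^d$ congruent cubes $B_i$. Their sides lie between $\varrho$ and $2\varrho$. If $S\le R$, let $c_i$ be the center of $B_i$. If $S>R$, then $M=1$, and we put $c_1=0$.

Let $X=(Y,\omega,\iota)$ have independent components, where $\omega$ is a uniform sign, $\mathbb P(\iota=i)=q/(mM)$ for $1\le i\le M$, and $\iota=0$ otherwise. With $\theta^\dagger=(r,0,\dots,0)$ and $\Phi_0=0$, define

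$$
g(X,\theta)=Y-\theta+\omega\,\Phi_\iota(\theta),\qquad
\Phi_i(\theta)=m(\theta-c_i)\mathbf 1\{\theta\in B_i\}-mc_i\mathbf 1\{\theta=\theta^\dagger\}.
$$

We verify the assumptions. On $B_i$ we have $|\theta|\ge s$, and the second entry of $q$ gives

$$
|\Phi_i(\theta)|\le Cm\varrho\le Cs^{\beta_1},\qquad \mathbb E|\Phi_\iota(\theta)|^2\le Cqm\varrho^2/M\le Cs^{2\beta}.
$$

At $\theta^\dagger$ the perturbation vanishes if $S>R$. If $S\le R$, the first entry of $q$ gives

$$
|\Phi_i(\theta^\dagger)|\le Cms\le Cr^{\beta_1},\qquad \mathbb E|\Phi_\iota(\theta^\dagger)|^2\le Cqms^2\le Cr^{2\beta}.
$$

This proves Assumption 2.

Zhao and Tang (2026a) impose two further conditions that need checking. First, $\mathbb E[gg^\top]=I_d+\theta\theta^\top+\mathbb E[\Phi_\iota\Phi_\iota^\top]$ is Lipschitz at $0$, since $2\beta\ge1$. Second, a sample of any size $n'$ involves at most $n'$ cubes. On each of them, the empirical $L_2$ distance is controlled by the bounded vector $(\theta,\Phi_i(\theta))\in\mathbb R^{2d}$. Elsewhere, except at $\theta^\dagger$, it is Euclidean. The covering number at radius $x$ is therefore at most $1\vee(n'+2)(C/x)^{2d}$, as they require.

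**Step 3. The mass of the flat mini-batches.** Call an observation *special* if $\iota\ne0$. Let $n_*$ count the special observations, and let $n_+$ count those with $\omega=1$. The binomial variable $n_+$ has mean $nq/(2m)\ge1/2$. By the Paley–Zygmund inequality, $n_+\ge nq/(4m)$ with probability at least $1/12$.

By Markov's inequality, Lemma 3, Step 1 of Section A.2 and (10), constants can be chosen so that the following hold together with probability at least $23/24$:

- $n_*\le Cnq/m$, and the $Y$-values of the non-special observations have empirical covariance at least $\frac34I_d$;
- $\sqrt n\,|\bar Y|\le C$ and $\sqrt n\,|\bar g_n(\theta^\dagger)+\theta^\dagger|\le C$;
- $c\le I_0[w]\le I[w]\le C$ and $I[|\Gamma|]+I_0[T]\le C\varepsilon$.

Work on the intersection with the event for $n_+$, which has probability at least $1/24$. The bound on $n_*$ makes $\theta^\dagger$ $r$-accurate for large $L$.

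Let $\mathcal A_i$ be the event that the mini-batch contains exactly one special observation, that this observation has $(\omega,\iota)=(1,i)$, and that the other $m-1$ values of $Y$ have covariance at least $\frac12I_d$. For large $m_0$ and $K_*$,

$$
\sum_i\mathbb P^*(\mathcal A_i)\ge\frac12\cdot\frac{mn_+}n\Big(1-\frac{n_*}n\Big)^{m-1}\ge cq .
$$

On $\mathcal A_i$, for every $\theta\in B_i$, we have $\mathrm{Cov}(Q_m)\succeq\frac14I_d$ and

$$
a_m=\bar g_n(\theta^\dagger)+\theta^\dagger-\theta+\frac{\Phi_i(\theta)-\Phi_i(\theta^\dagger)}m=\bar g_n(\theta^\dagger)+\theta^\dagger .
$$

Thus $|u+\xi|\le C$, and $\widehat w\ge c$ throughout $B_i$ by (5).

The special observations contribute at most $C\sqrt n\,(n_*/n)\,m\varrho\le Cq\rho$ to $u(\theta)$. Hence $|u|\ge S-C-Cq\rho\ge S/2$, and $|\xi|>1$ once $K_*$ is large. These mini-batches are therefore counted in $T$, and

$$
I[T]\ge c\rho^d\sum_i\mathbb P^*(\mathcal A_i)\ge c\mathcal J .
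$$

Since $\mathcal J\ge K_*\varepsilon$, we obtain

$$
\frac{\widetilde\pi(|t|\le1)}{\pi_n(|t|\le1)}=\frac{I_0[\widetilde w]/I_0[w]}{I[\widetilde w]/I[w]}\le\frac{1+C\varepsilon}{1+c\mathcal J}\le1-c(1\wedge\mathcal J).
$$

As $\pi_n(|t|\le1)\ge c$, this proves part 1.

**Step 4. Logarithmic batch sizes.** Let $X=(Y,\omega)$, with $\omega$ independent of $Y$ and uniform on $\{0,2\}$. Take $g=Y-\omega\theta$ and $\theta^\dagger=0$. All the assumptions hold.

With probability tending to one, at least a third of the observations have $\omega=0$, and their $Y$-values have covariance at least $\frac34I_d$. With $\mathbb P^*$-probability at least $3^{-m}/2$, a mini-batch then consists only of such observations and has covariance at least $\frac12I_d$. For this mini-batch, $a_m=\bar Y$ at every $\theta$. By (5),

$$
\widetilde w\ge\tfrac12\,3^{-m}\exp(-Cn|\bar Y|^2)\quad\text{on all of }\Theta .
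$$

Since $\widetilde w\le1$, we get $\widetilde\pi(|t|\le\log n)=O_P(3^mn^{-d/2}(\log n)^d)$. This tends to zero when $m\le(d/4)\log n$. On the other hand, (4) and Lemma 3 give $\pi_n(|t|\le\log n)\to1$ in probability. ∎

### A.4 Proof of Corollary 1

Multiplying $R$ by $\lambda\ge1$ multiplies $\varepsilon+\mathcal J$ by at most $2\lambda^{d+2}$. Indeed, a pair $(S,\rho)$ admissible for $\lambda R$ with $\rho\le\lambda$ contributes at most $\lambda^{d+2}\varepsilon$. Any other such pair becomes admissible for $R$ after division by $\lambda$, and $q\rho^d$ is homogeneous of degree $d+2\beta-2$ in $(R,S,\rho)$. We may therefore take $R=1$, and also assume $v<1$.

If $2\beta\le1+\beta_1$, then $b\le v<1$, so $\mathcal J=0$. Otherwise $\beta_1<1$, $d+2\beta-2>0$ and $\mathcal D=\{1\le\rho\le S\le H\}$, where $H=\sqrt n\,m^{-1/(1-\beta_1)}$. Hence

$$
\varepsilon+\mathcal J\asymp v+vH^{d+2\beta-2},
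$$

which is the stated expression. Its second term tends to zero exactly when $m/n^{\gamma_*}\to\infty$. The first term then tends to zero as well, because $\gamma_*>1-\beta$. ∎

### A.5 Proof of Theorem 3

**Monotone moments.** Only the bound on $T$ inside $U_1$ changes. By (10), the region $|t|\le8L^2R$ is dominated at rate $R^d\varepsilon$.

For larger $|t|$, put $e=(\theta-\theta^\dagger)/|\theta-\theta^\dagger|$. Since $|e-t/|t||\le2R/|t|$, we have $e^\top\sqrt n\,\mathcal G(\theta)\ge3|t|/(4L)$. Consider the data event

$$
|u-\sqrt n\,\mathcal G|\le|t|/(4L),\qquad V\le Cv|t|^{2\beta}.
$$

It does not involve $\theta^\dagger$, and its complement has probability at most $Ce^{-c|t|^2}$. By (10) and Cauchy–Schwarz, the contribution of the complement is dominated at rate $\varepsilon$.

On the event, $e^\top u\ge|t|/(2L)$. By monotonicity, $e^\top\xi$ is a centered sum of nonnegative variables, whose second moments total at most $2V(\theta)+2V(\theta^\dagger)\le Cv|t|^{2\beta}$. The inequality $\exp(-y)\le1-y+y^2/2$ for $y\ge0$ and Chernoff's bound give

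$$
\mathbb P^*\big(e^\top\xi\le-|t|/(4L)\big)\le\exp(-c|t|^{2-2\beta}/v).
$$

The comparison in Section B.2 extends this to sampling without replacement. By (4) and (10),

$$
T\le C\exp(-c|t|^2)(V+\varepsilon)+\exp(-c|t|^{2-2\beta}/v).
$$

The integral of the right side is dominated at rate $\varepsilon+n^{d/2}e^{-cN}$. Step 3 of Section A.2 completes the proof.

**First-order control variate.** Put $\varepsilon_1=(1+nr^4)/N$, and assume $\varepsilon_1\le1$. The $y_j$ remain bounded, and each differs from $g(\widetilde X_j,\theta)$ by a centered mean of $k$ bounded terms. So Lemmas 1 and 2(c) apply with a larger $B$.

Now $\xi/\sqrt n$ is the centered two-sample mean of the Taylor remainder, which is bounded by $C\{1\wedge(r^2+|t|/\sqrt n)\}$. The proof of Lemma 2(b) shows that $\xi$ has type $(\nu,\sqrt{\nu/N})$ with $\nu=C(nr^4+|t|^2)/N$. Step 1 of Section A.2 then gives rate $\varepsilon_1$ for $I[|\Gamma|]$, and the bound on $T$ off $U_1$ is unchanged.

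Inside $U_1$, use $T\le C\varepsilon_1\langle t\rangle^2$ when $|t|\le1$ or $|u|<|t|/(2L)$. The latter event has probability at most $Ce^{-c|t|^2}$. In all other cases, (4) and (6) give

$$
T\le C\varepsilon_1e^{-c|t|^2}+C\exp\{-c(N\wedge|t|^2/\varepsilon_1)\}.
$$

Hence $I[T]$ is dominated at rate $\varepsilon_1+n^{d/2}e^{-cN}$, and Step 3 of Section A.2 applies again. ∎

## B Proof of Technical Details

### B.1 Proof of Lemma 1

The constraint gives $a=\sum_j(m^{-1}-p_j)y_j$, so $|a|\le B\sum_j|m^{-1}-p_j|$. The criterion $\ell$ is the Kullback–Leibler divergence $\mathrm{KL}(\text{uniform}\,\|\,(p_j))$. Pinsker's inequality therefore gives $\ell\ge|a|^2/(2B^2)$.

For $\mu$ with degree-zero component $1$ and degree-one component $\mu^{(1)}$, define

$$
\mathcal K(\mu,\lambda)=\log\langle\mu,\phi(\lambda)\rangle-\lambda^\top\mu^{(1)}.
$$

At $\mu=\mu_Q$ this is the centered cumulant generating function of $Q$. On $\mathcal M\times\{|\lambda|\le1\}$ the inner product is at least $e^{-B}$. So $\mathcal K$ is smooth near this set, and its derivatives of each order are uniformly bounded on it.

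Let $Q_\lambda$ be the exponential tilt of $Q$. For $|\lambda|\le1$ its density with respect to $Q$ is at least $e^{-2B}$, and hence

$$
\nabla_\lambda^2\mathcal K=\mathrm{Cov}(Q_\lambda)\succeq\kappa e^{-2B}I_p .
$$

Put $a_0=\kappa e^{-2B}/2$. For $|a|\le a_0$, the strongly convex function $\mathcal K+a^\top\lambda$ has positive outward derivative on $|\lambda|=1$. It therefore has an interior minimizer $\lambda(\mu,a)$, at which $\nabla_\lambda\mathcal K=-a$. By the implicit function theorem, $\lambda(\mu,a)$ is smooth with uniformly bounded derivatives. The same then holds for

$$
\psi(\mu,a)=\mathcal K(\mu,\lambda(\mu,a)).
$$

The tilt $Q_{\lambda(\mu,a)}$ has mean $\bar y-a$, so it gives the ETEL weights. Also $\mathrm{KL}(Q\|Q_\lambda)=\mathcal K(\mu_Q,\lambda)$. Thus $\psi=\ell$ for empirical $Q$, and Pinsker's inequality gives the lower bound on all of $\mathcal M$.

Finally, $\psi(\mu,0)=0$ and $\nabla_a\psi=(\nabla_\lambda^2\mathcal K)^{-1}a$, identically in $\mu$. This gives the Hessian at $a=0$. It also shows that every $\partial_\mu^i\psi$ vanishes to second order at $a=0$. Taylor's theorem in $a$ yields the derivative bounds. ∎

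### B.2 Proof of Lemma 2

(a) For each coordinate and each $\tau'\ge\tau$, Chernoff's method gives the inequality of Bennett (1962) in the form

$$
\mathbb P(\pm\zeta_i\ge y)\le\Big(\frac{e\nu}{\tau'y}\Big)^{y/\tau'}.
$$

Taking $y=x/\sqrt p$ and $\tau'=y/j$ proves (7).

For (6), put $j=\min\{x^2/(e^2p\nu),\,x/(\sqrt p\,\tau)\}$. If $j\le2$, Chebyshev's inequality suffices. If $j>2$, the right side of (7) is at most $2p(epj\nu/x^2)e^{-(j-1)}\le C(\nu/x^2)e^{-j/2}$.

(b) Fix a coordinate $f$ of $f_\theta$. As in Hoeffding (1963, Section 5), the two-sample mean $(mk)^{-1}\sum_{j,l}f(\widetilde X_j,Z_l)$ is the average, over all matchings of size $N$, of the means along those matchings. By Jensen's inequality, its moment generating function is at most that of $N^{-1}\sum_{j\le N}f(\widetilde X_j,Z_j)$.

After integrating out the $Z_j$, the latter equals

$$
\mathbb E^*\exp\Big\{\sum_{j\le N}\log\mathbb E_Ze^{\lambda f(\widetilde X_j,Z)/N}\Big\}.
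$$

By Hoeffding (1963, Theorem 4), the expectation of a convex function of a sample sum is no larger without replacement than with replacement. It therefore suffices to treat i.i.d. summands.

After centering and multiplication by $\sqrt n/N$, these summands have total variance at most $V$ and absolute values at most $2Lb\langle t\rangle^{\beta_1}$. Bennett's bound on the moment generating function gives the stated type. The remaining claims follow from (3).

(c) Write $y_j=g_j+e_j$, where $g_j=g(\widetilde X_j,\theta)$. Given the mini-batch, $e_j$ is a mean of $k$ independent, bounded, centered vectors. Then

$$
\chi=\frac1m\sum_j\{\phi(g_j+e_j)-\phi(g_j)\}+\Big\{\frac1m\sum_j\phi(g_j)-\mu_{Q_n}\Big\}.
$$

The first term has mean $O(1/k)$ by Taylor's theorem. Its norm is at most $Cm^{-1}\sum_j|e_j|$, so Hoeffding's and Minkowski's inequalities give the required moments.

The second term is centered, and its Doob martingale has increments of norm at most $C/m$ under either sampling scheme. A Hilbert-space martingale with $m$ increments of norm at most $\tau$ has tails at most $2\exp\{-x^2/(2m\tau^2)\}$ (Pinelis, 1994, Theorem 3.5). Integrating this bound completes the proof. ∎

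### B.3 Proof of Lemma 3

(a) The tail bound is Hoeffding's inequality. The second claim follows from it and from $|\sqrt n\,\mathcal G(\theta)|\ge|t|/L$.

(b) The variable $NV$ is a sum of independent terms in $[0,4L^2]$, with total mean at most $L^2n^{1-\beta}|t|^{2\beta}$. This gives the second-moment bound, and also

$$
\mathbb E\exp\{NV/(4L^2)\}\le\exp(n^{1-\beta}|t|^{2\beta}).
$$

For $x\le L\sqrt n$ we have $n^{1-\beta}x^{2\beta}\ge x^2/L^2$. Markov's inequality gives the tail bound.

(c) Apply Hoeffding's inequality to the entries of the first two empirical moments of $g(X,\theta)$, and use the definition of $U_1$.

(d) We may assume that $n$ is large enough for $\{|t|\le1\}$ to lie in $U_1$. By (a) and (c), each point of this ball is regular with $|u|\le A$, except with probability at most $Ce^{-cA^2}+Ce^{-cn}$. By Fubini's theorem and Markov's inequality, at least half of the ball has these properties, except with twice that probability. On that half, $w\ge e^{-CA^2}$ by (5), and $\pi\ge1/L$. ∎
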